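\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\newcommand*{\van}{\mathrm{van}}
\newcommand*{\ZZ}{\mathbb{Z}}
\newcommand*{\QQ}{\mathbb{Q}}
\newcommand*{\Qbar}{\overline{\mathbb{Q}}}
\newcommand*{\CC}{\mathbb{C}}
\newcommand*{\PP}{\mathbb{P}}
\newcommand*{\Dcal}{\mathcal{D}}
\newcommand*{\Ecal}{\mathcal{E}}
\newcommand*{\Ocal}{\mathcal{O}}
\newcommand*{\Hcal}{\mathcal{H}}

\begin{document}

\title{On sections of quadric bundles in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For standard $n$-fold quadric bundles over $\PP^n$ with $n\ge4$ and all degrees at least two, we show that outside a proper closed subset of the parameter space, every bundle with a rational section can be defined over a number field.
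\end{abstract}

\maketitle

\section{Introduction}

Hassett, Pirutka, and Tschinkel \cite{hpt} discovered that rationality can jump in a smooth projective family, and even on a dense subset of the base. Their examples are quadric surface bundles over $\PP^2$, and the rational fibres they find are those with a rational section. Paulsen \cite{paulsen} extended the density statement to standard quadric surface bundles over $\PP^2$ of every type.

Schreieder \cite{schreieder} showed that rationality also jumps in families of quadric bundles over bases of higher dimension. Again, the rational fibres come from sections. This raises the question whether bundles with a section remain dense, that is, whether a small deformation produces a section far below the Tsen--Lang bound. We show that the behaviour over $\PP^n$ with $n\ge4$ is quite different from that over $\PP^2$.

Let $d_0,\ldots,d_{r+1}\ge2$ be integers of equal parity. A \emph{standard $r$-fold quadric bundle} over $\PP^n$ of type $(d_0,\ldots,d_{r+1})$ is a hypersurface
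\begin{equation}
\sum_{0\le i,j\le r+1}a_{ij}y_iy_j=0 \label{eq:form}
\end{equation}
in the projectivization of a split vector bundle on $\PP^n$, where $a_{ij}=a_{ji}$ is a form of degree $\frac12(d_i+d_j)$. Let $V$ be the vector space of such equations, and let $B\subset V$ be the open subset of those defining a smooth variety that is flat over $\PP^n$. The group $G$ of coordinate changes, described in Section~\ref{sect:toric}, acts on $B$. Equations in the same orbit define isomorphic bundles.

The first relative dimension in which sections occur is $r=n$. For $r<n$ they are excluded by the Lefschetz hyperplane theorem. For $r\ge n$, a general equation with $a_{00}=0$ lies in $B$ and has an evident section. We treat $r=n$ together with its analogue for larger $r$.

\begin{theorem}\label{thm:main}
Assume one of the following:
\begin{enumerate}
\item[(a)] $r\ge n\ge4$ and $r\equiv n\pmod2$, with arbitrary $d_0,\ldots,d_{r+1}\ge2$ of equal parity;
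\item[(b)] $r=n=3$ and $d_0=\cdots=d_4\ge4$.
\end{enumerate}
Let $\Sigma\subset B$ be the set of bundles whose generic fibre contains a linear space of dimension $\frac12(r-n)$ defined over $\CC(\PP^n)$. Then there is a proper Zariski closed subset $Z\subset B$ such that $\Sigma\setminus Z$ is contained in countably many $G$-orbits, each of which contains an equation with coefficients in $\Qbar$.
\end{theorem}

For $r=n$, the set $\Sigma$ consists of the bundles with a rational section. Thus on a Zariski open set, a single transcendental modulus suffices to rule out a section. A specialization argument gives this conclusion only for very general bundles.

Over $\PP^2$ the conclusion of Theorem~\ref{thm:main} is false. For type $(d,d,d,d)$, the set $\Sigma$ is dense by \cite{paulsen}, and it is a union of Noether--Lefschetz loci of codimension at most $\binom{2d-1}2$. This is smaller than the number of moduli, so every bundle with a section moves in a non-isotrivial family of such bundles. In the situation of Theorem~\ref{thm:main}, all such families lie in one proper closed subset.

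A very general linear subspace of large enough codimension misses any given countable collection of orbits in $B$. We therefore obtain:

\begin{corollary}
In the situation of Theorem~\ref{thm:main}, let $\Lambda\subset V$ be a very general linear subspace of codimension $\dim G$. Then $\Sigma\cap\Lambda$ is not Zariski dense in $\Lambda$.
\end{corollary}

These results fall short of a full answer to the density question. We do not prove that the countably many remaining orbits fail to be dense, although the Zilber--Pink conjecture predicts this. We do not decide the types $(2,2,2,2,2)$ and $(3,3,3,3,3)$ over $\PP^3$, nor the density of sections for $r>n$. Finally, the theorem concerns sections, and does not assert that a bundle without a section is irrational.

The deep input to our proof is the geometric Zilber--Pink theorem of Baldi, Klingler, and Ullmo \cite{bku}. They applied it to hypersurfaces in projective space, and in \cite{bku2} to the exceptional components of the Noether--Lefschetz locus, and we follow their strategy. The passage from sections to Hodge classes is the parity argument familiar from \cite{hpt}. The Zilber--Pink theorem only controls families whose Hodge structure varies. The main work in this article is therefore a generic infinitesimal Torelli theorem, valid for all the types above. Such theorems are known for sufficiently ample hypersurfaces \cite{green}, but that does not cover hypersurfaces of fibre degree two. We replace Macaulay's theorem by the Buchsbaum--Rim complex.

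Section~\ref{sect:criterion} attaches a Hodge class to each point of $\Sigma$ and derives a criterion for non-density. In Section~\ref{sect:toric}, we describe the cohomology by a Jacobian ring and reduce Theorem~\ref{thm:main} to the Torelli statement, Proposition~\ref{prop:main}. Section~\ref{sect:preparations} contains two algebraic lemmas, and Section~\ref{sect:proof} proves the proposition.

All varieties are complex. Throughout, we assume $r\ge n\ge3$ and $r\equiv n\pmod2$, and we write
\[ N=r+2\;,\qquad m=\tfrac12(n+r)\;,\qquad D=d_0+\cdots+d_{r+1}\;. \]
Our quadric bundles then have dimension $2m$, and $D\ge2n+4$.

\section{A Non-Density Criterion}\label{sect:criterion}

Write $d_j=2e_j+\delta$ with $\delta\in\{0,1\}$, and put $\Ecal=\bigoplus_j\Ocal_{\PP^n}(-e_j)$. Let $P=\PP(\Ecal)$ be the bundle of lines in $\Ecal$. Denote by $h$ the pullback of the hyperplane class and by $\zeta$ the class of $\Ocal_P(1)$. Equation~\eqref{eq:form} defines a hypersurface $\iota\colon X\hookrightarrow P$ of class $\delta h+2\zeta$. This class is very ample because all $d_j$ are positive. For smooth $X$, we have an orthogonal decomposition of Hodge structures
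\[ H^{2m}(X,\QQ)=\iota^*H^{2m}(P,\QQ)\oplus H^{2m}_\van(X,\QQ)\;. \]

\begin{lemma}\label{lemma:class}
If $X$ is defined by an equation in $\Sigma$, then $H^{2m}_\van(X,\QQ)$ contains a non-zero Hodge class.
\end{lemma}
\begin{proof}
The closure $Y\subset X$ of the given linear space has dimension $m$ and satisfies $[Y]\cdot h^n\zeta^{m-n}=1$. On the other hand, for $\beta\in H^{2m}(P,\ZZ)$ the number
\[ \int_X\iota^*\beta\cdot h^n\zeta^{m-n}=2\int_P\beta\cdot h^n\zeta^{m-n+1} \]
is even. So $[Y]$ is non-zero in the cokernel of $\iota^*\colon H^{2m}(P,\ZZ)\to H^{2m}(X,\ZZ)$. This cokernel embeds into $H^{2m+1}(P,X;\ZZ)\cong H_{2m+1}(P\setminus X,\ZZ)$. The latter group is torsion-free, since $P\setminus X$ is smooth and affine of dimension $2m+1$. Hence the vanishing part of $[Y]$ is non-zero.
\end{proof}

We recall some terminology from \cite{bku}. Let $\Hcal$ be a polarized variation of integral Hodge structure on a smooth connected quasi-projective variety $U$, with period map $\Phi$. An irreducible closed subvariety $W\subset U$ has a generic Mumford--Tate group, and we denote the corresponding Mumford--Tate domain by $\Dcal_W$. One calls $W$ \emph{special} if it is maximal among the irreducible subvarieties with this group. A special subvariety is \emph{atypical} as soon as
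\begin{equation}
\dim\Phi(U)-\dim\Phi(W)<\dim\Dcal_U-\dim\Dcal_W\;. \label{eq:atypical}
\end{equation}

\begin{proposition}[Baldi--Klingler--Ullmo]\label{prop:bku}
Suppose that the adjoint group of the generic Mumford--Tate group of $U$ is simple. Then the atypical special subvarieties $W$ with $\dim\Phi(W)>0$ are not Zariski dense in $U$.
\end{proposition}

Indeed, by \cite[Theorem~3.1]{bku}, each irreducible component of the closure of their union either is a maximal atypical special subvariety, or has an adjoint Mumford--Tate group which is a non-trivial product. Neither applies to $U$ itself.

We will use the following consequence.

\begin{proposition}\label{prop:criterion}
Let $\Hcal$ have weight $2m$ and rank at least five. Suppose that its monodromy group is Zariski dense in the orthogonal group and that $\Phi$ has constant rank. Put $c=\sum_{p>m}h^{p,2m-p}$, and assume
\[ c>h^{m+1,m-1}\qquad\text{or}\qquad c>\dim U\;. \]
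Then there is a proper closed subset of $U$ containing every irreducible subvariety $T$ such that $\dim\Phi(T)>0$ and such that $\Hcal_t$ has a non-zero Hodge class for all $t\in T$.
\end{proposition}
\begin{proof}
The generic Mumford--Tate group contains the identity component of the algebraic monodromy group \cite{andre}, and it preserves the polarization up to scalars. Its adjoint group is therefore that of the special orthogonal group, which is simple. Moreover, $\Dcal_U$ has the dimension of the full period domain. By Proposition~\ref{prop:bku}, it suffices to place each $T$ as above in an atypical special subvariety.

Trivialize the local system near a smooth point of $T$. By Baire's theorem, a single non-zero rational flat section $\lambda$ is a Hodge class on an open subset of $T$. Choose an irreducible component of the Hodge locus of $\lambda$ containing this germ of $T$. By the theorem of Cattani, Deligne, and Kaplan \cite{cdk}, it is a branch of an irreducible algebraic subvariety $W\supset T$. This subvariety is special, because $\lambda$ stays a Hodge class along any larger subvariety with the same generic Mumford--Tate group.

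The domain $\Dcal_W$ lies in the subset of $\Dcal_U$ where $\lambda\in F^m$. This subset has codimension $c$. To see this, note that $(\lambda,\lambda)\ne0$ by the Hodge--Riemann relations. For $u\in H^{p,2m-p}$ with $p<m$, the skew-symmetric endomorphism $x\mapsto(\lambda,x)u-(u,x)\lambda$ sends $\lambda$ to $(\lambda,\lambda)u$. So the tangent space of $\Dcal_U$ surjects onto $H/F^m$, which has dimension $c$. Thus the right-hand side of \eqref{eq:atypical} is at least $c$.

Since $\Phi$ has constant rank and the Hodge locus of $\lambda$ is locally a union of fibres of $\Phi$, the left-hand side of \eqref{eq:atypical} equals $\codim_UW$. This settles the case $c>\dim U$.

For the other case, we use the classical bound $\codim_UW\le h^{m-1,m+1}$, whose proof we recall. Expand $\lambda$ in a holomorphic frame adapted to the Hodge filtration. Let $u$ be the vector of its coordinates of level $m-1$, and let $u'$ be the vector of its coordinates of lower level. The Hodge locus is $\{u=u'=0\}$. Since $\lambda$ is flat, Griffiths transversality expresses $du'$ linearly in terms of $u$ and $u'$. Along any arc in $\{u=0\}$, the vector $u'$ therefore solves a homogeneous linear differential equation. If the arc starts in the Hodge locus, then $u'$ vanishes on it. So the Hodge locus is locally cut out, as a set, by the $h^{m-1,m+1}=h^{m+1,m-1}$ equations $u=0$. This proves \eqref{eq:atypical}.
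\end{proof}

\section{The Jacobian Ring}\label{sect:toric}

The variety $P$ is toric, with Cox ring
\[ S=\CC[x_0,\ldots,x_n;y_0,\ldots,y_{r+1}]\;,\qquad\deg x_k=(1,0)\;,\quad\deg y_j=(-e_j,1)\;. \]
We have $V=S(\delta,2)$. We write $A=\CC[x_0,\ldots,x_n]$ and denote its graded pieces by $A_k$.

Let $G$ be the group of automorphisms of the bigraded algebra $S$. It acts on $P$ compatibly with the projection to $\PP^n$, so it preserves $B$ and $\Sigma$. For $f\in B$, let $R_f$ be the quotient of $S$ by the partial derivatives of $f$. The Lie algebra of $G$ consists of the derivations of bidegree $(0,0)$. Hence $R_f(\delta,2)$ is the normal space at $f$ to the orbit $Gf$.

Let $X$ be defined by $f\in B$. Since $P$ has odd dimension, \cite[Theorem~10.13]{bc} gives for every $q$ an isomorphism
\begin{equation}
H^{2m-q,q}_\van(X)\cong R_f\Bigl((q+1)\delta+\sum_je_j-n-1,\;2q+2-N\Bigr)\;. \label{eq:hodge}
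\end{equation}
Under these isomorphisms, the derivative of the period map in the direction $g\in V$ is multiplication by $g$, up to non-zero constants. See \cite{cg} for the original statement and \cite[Section~3]{paulsen} for its use in the toric setting.

Let $K_f$ be the right-hand side of \eqref{eq:hodge} for $q=\lceil N/2\rceil-1=m-\lfloor n/2\rfloor$. Put
\[ k=\tfrac12D-n-1\;,\qquad k_j=\tfrac12(D+d_j)-n-1\;. \]
If $n$ is even, then $K_f=A_k$. If $n$ is odd, then $K_f$ is the image of $\bigoplus_jA_{k_j}y_j$ in $R_f$. The numbers $k$ and $k_j$ are positive.

\begin{proposition}\label{prop:main}
There exists $f\in B$ such that $R_f(\delta,2)\ne0$, $\dim K_f\ge n+1$, and no non-zero element of $R_f(\delta,2)$ annihilates $K_f$.
\end{proposition}

Before proving this, we deduce the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Hcal$ be the variation of Hodge structure on $B$ with fibres $H^{2m}_\van$. Let $\mu$ be the codimension of a general $G$-orbit. The period map $\Phi$ is constant on orbits, so its rank is everywhere at most $\mu$. At the point $f$ of Proposition~\ref{prop:main}, its rank is $\dim R_f(\delta,2)$, which is positive and at least $\mu$. Hence $\Phi$ has generic rank $\mu>0$. Let $U\subset B$ be the non-empty Zariski open set on which the rank of $\Phi$ and the codimension of the orbit both equal $\mu$. Near any point of $U$, the fibre of $\Phi$ through this point coincides with its orbit.

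By Deligne's theorem \cite[Th\'eor\`eme~4.4.1]{deligne}, the monodromy group on the vanishing cohomology of even-dimensional hyperplane sections is either finite or Zariski dense in the orthogonal group. A variation with finite monodromy has a constant period map, by the theorem of the fixed part. So the second alternative holds, on $B$ and therefore on $U$. The rank of $\Hcal$ is at least $2\dim K_f\ge8$.

Next we check the numerical hypothesis of Proposition~\ref{prop:criterion}. In case~(a), the space $K_f$ is a non-zero Hodge component of type $(m+\lfloor n/2\rfloor,m-\lfloor n/2\rfloor)$ with $\lfloor n/2\rfloor\ge2$. Hence $c>h^{m+1,m-1}$. In case~(b), let $d$ be the common degree. The space $K_f$ is the cokernel of the injective map $A_{2d-4}^{\oplus5}\to A_{3d-4}^{\oplus5}$ given by the matrix $(a_{ij})$ of a general $f$. Thus
\[ c-\dim U=5\binom{3d-1}3-5\binom{2d-1}3-15\binom{d+3}3=\tfrac53\bigl(8d^3-24d^2-11d-9\bigr)\;, \]
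which is positive for $d\ge4$. In both cases Proposition~\ref{prop:criterion} yields a proper closed subset $Z'\subset U$. We set $Z=Z'\cup(B\setminus U)$.

A linear space in the generic fibre has Pl\"ucker coordinates which are polynomials in $x_1/x_0,\ldots,x_n/x_0$. Let $\Sigma_e\subset\Sigma$ be the subset where they can be chosen of degree at most $e$. The Pl\"ucker relations and the isotropy conditions are homogeneous equations in their coefficients. So $\Sigma_e$ is the projection of a closed subset of the product of $B$ with a projective space. It is therefore closed in $B$, and it is defined over $\QQ$. Consequently $\Sigma$ is a countable union of irreducible closed subsets $T$ defined over $\Qbar$.

Suppose $T\not\subset Z$. By Lemma~\ref{lemma:class} and the choice of $Z'$, the period map is constant on $T\cap U$. So every orbit meets $T\cap U$ in a subset which is open for the Euclidean topology. Since $T\cap U$ is connected, it lies in a single orbit. This orbit contains a $\Qbar$-point, because such points are Zariski dense in $T$.
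\end{proof}

\section{Two Algebraic Lemmas}\label{sect:preparations}

Macaulay's theorem locates the socle of an Artinian complete intersection. We need a version for matrices.

\begin{lemma}\label{lemma:socle}
Let $C$ be a standard graded Gorenstein $\CC$-algebra of dimension $s\ge2$ with canonical module $C(a)$. Suppose that
\[ Q=\coker\Bigl(F\to\bigoplus_{j=0}^{N-1}C(d_j)\Bigr) \]
has finite length, where $F$ is graded free of rank $N+s-1$ with $\det F=C(b)$ and the map has degree zero. Put
\[ \sigma=D+2(s-2)+a-b\;. \]
If $u\in Q$ is a non-zero element of degree $t$, then $C_iu\ne0$ whenever $i\ge0$ and $t+i\le\sigma$.
\end{lemma}
\begin{proof}
Write $F'=\bigoplus_jC(d_j)$. The ideal of maximal minors of the map has grade $s$, the largest possible value for these ranks. So the Buchsbaum--Rim complex is a free resolution of $Q$ of length $s$, see \cite[Theorem~A2.10]{eisenbud}. Its last term is
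\[ F_s=\det F\otimes(\det F')^\vee\otimes(\Sym^{s-2}F')^\vee\;. \]
Since all $d_j\ge2$, this is a direct sum of modules $C(-b')$ with $b'\ge D+2(s-2)-b$.

Taking local cohomology of the resolution embeds $Q=H^0_{\mathfrak m}(Q)$ into $H^s_{\mathfrak m}(F_s)$. The socle of $H^s_{\mathfrak m}(C)$ lies in degree $a$. Hence the socle of $Q$ lies in degrees at least $\sigma$. If $C_iu=0$, choose $i'<i$ maximal with $C_{i'}u\ne0$. Then $C_{i'}u$ lies in the socle and has degree $t+i'<\sigma$, a contradiction.
\end{proof}

\begin{lemma}\label{lemma:field}
Let $g_0,g_1\in A$ be forms of degree at least two which define smooth hypersurfaces meeting transversally. Let $v$ be a homogeneous derivation of $A$ of degree at most zero which preserves the ideal $(g_0,g_1)$. Then $v$ is a scalar multiple of the Euler derivation.
\end{lemma}
\begin{proof}
We may assume $\deg g_0\le\deg g_1$. If $v$ has negative degree, then it has constant coefficients, and $v(g_0)=0$ for degree reasons. The partial derivatives of $g_0$ are linearly independent, so $v=0$.

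Let $v$ have degree zero. It lies in the Lie algebra of the group of linear transformations preserving the smooth complete intersection $Y=\{g_0=g_1=0\}\subset\PP^n$. The identity component of this group acts trivially on $Y$. For $n=3$, this holds because $Y$ is a curve of positive genus. For $n\ge4$, it holds because a smooth complete intersection of dimension at least two has no vector fields unless it is a linear space or a quadric, see for example \cite{benoist}. Since $Y$ is irreducible and spans $\PP^n$, the identity component consists of scalars.
\end{proof}

\section{Proof of Proposition~\ref{prop:main}}\label{sect:proof}

Choose forms $f_j\in A_{d_j}$ whose zero sets are the components of a simple normal crossing divisor, and let
\[ f=f_0y_0^2+\cdots+f_{r+1}y_{r+1}^2\;. \]
The ring $R=R_f$ is defined by the relations
\begin{equation}
f_jy_j=0\quad(0\le j\le r+1)\;,\qquad\sum_j\frac{\partial f_j}{\partial x_\nu}y_j^2=0\quad(0\le\nu\le n)\;. \label{eq:relations}
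\end{equation}
At any non-zero $x\in\CC^{n+1}$, the differentials of those $f_j$ which vanish at $x$ are linearly independent. Hence \eqref{eq:relations} forces $y=0$ there, and $f$ defines a smooth hypersurface. It is flat over $\PP^n$ because the $f_j$ have no common zero. So $f\in B$.

The proof has three steps. We first describe $R$ in low degrees, and then treat even and odd $n$ separately.

\subsection{First step}\label{step:modules}

The sign changes of the variables $y_j$ act on $R$. We decompose the parts of $y$-degree at most three into eigenspaces, and write $z_j=y_j^2$.

In $y$-degree one, we obtain the modules $(A/f_j)\,y_j$. In $y$-degree two, we obtain the modules $(A/(f_i,f_l))\,y_iy_l$ for $i\ne l$, together with the invariant part
\[ M=\Bigl(\bigoplus_jAz_j\Bigr)\Big/\Bigl(f_jz_j,\ \sum_j\frac{\partial f_j}{\partial x_\nu}z_j\Bigr)\;. \]
In $y$-degree three, the eigenspace with the same character as $y_l$ is $y_l\cdot M^{(l)}$, where $M^{(l)}=M/f_lM$. This description already shows that $R(\delta,2)\ne0$ and $\dim K_f\ge n+1$.

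We grade $M$ by $\deg z_j=-d_j$. An element of $R(\delta,2)$ then has the form
\begin{equation}
g=u+\sum_{i<l}g_{il}\,y_iy_l\;,\qquad u\in M_0\;,\quad g_{il}\in\bigl(A/(f_i,f_l)\bigr)_{(d_i+d_l)/2}\;. \label{eq:g}
\end{equation}
We also write $g_{li}=g_{il}$.

The independence of differentials used above shows that $M$ has finite length, and so does its quotient $M^{(l)}$. By Euler's formula, $\sum_jd_jf_jz_j$ is a combination of the relations of the second kind. Hence one relation of the first kind is redundant. Writing $A'=A/f_l$, we obtain presentations
\begin{align*}
M&=\coker\Bigl(A(1)^{n+1}\oplus A^{N-1}\to\bigoplus_jA(d_j)\Bigr)\;,\\
M^{(l)}&=\coker\Bigl(A'(1)^{n+1}\oplus(A')^{N-2}\to\bigoplus_jA'(d_j)\Bigr)\;.
\end{align*}
Lemma~\ref{lemma:socle} applies to both, with $b=n+1$. For $M$ we have $s=n+1$ and $a=-n-1$. For $M^{(l)}$ we have $s=n$ and $a=d_l-n-1$. The resulting bounds are
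\begin{equation}
\sigma(M)=D-4\ge k\;,\qquad\sigma\bigl(M^{(l)}\bigr)=D+d_l-6\ge k_l\;. \label{eq:bounds}
\end{equation}

From now on, let $g$ as in \eqref{eq:g} annihilate $K_f$. We must show that $g=0$.

\subsection{Second step}

If $n$ is even, then $g=0$.
\begin{proof}
Here $K_f=A_k$, so $A_k$ annihilates $u$ and each $g_{il}$. The ring $A/(f_i,f_l)$ has positive depth, hence $g_{il}=0$. By Lemma~\ref{lemma:socle} and \eqref{eq:bounds}, also $u=0$.
\end{proof}

\subsection{Third step}

If $n$ is odd, then $g=0$.
\begin{proof}
Here $g$ annihilates $A_{k_j}y_j$ for every $j$.

We begin with $g_{il}$, naming the two indices so that $d_i\ge d_l$. Multiply $g$ by $A_{k_i}y_i$ and take the component with the character of $y_l$. This shows that $A_{k_i}$ annihilates $g_{il}z_i\in M^{(l)}$. This element has degree $t=\frac12(d_l-d_i)\le0$, and $t+k_i=k_l$. By Lemma~\ref{lemma:socle} and \eqref{eq:bounds}, it vanishes in $M^{(l)}$. By the definition of $M^{(l)}$, there is a derivation $v$ of $A$ of degree $t$ such that
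\[ v(f_i)\equiv g_{il}\pmod{(f_i,f_l)}\;,\qquad v(f_j)\in(f_j,f_l)\quad\text{for all }j\ne i\;. \]
In particular, $v$ preserves $(f_j,f_l)$ for any $j\notin\{i,l\}$. By Lemma~\ref{lemma:field}, it is a multiple of the Euler derivation. Thus $v(f_i)\in(f_i)$, and $g_{il}=0$.

It remains to treat $u$. Multiplying $g$ by $A_{k_l}y_l$ shows that $A_{k_l}$ annihilates the image of $u$ in $M^{(l)}$. By Lemma~\ref{lemma:socle} and \eqref{eq:bounds}, we get $u\in f_lM$ for every $l$.

Reorder the indices so that $d_0\ge d_1\ge\cdots\ge d_{r+1}$, and let $I=\{i\mid d_i=d_0\}$. The space $M_{-d_0}$ is spanned by the $z_i$ with $i\in I$. Therefore
\[ u=f_0\sum_{i\in I}\alpha_iz_i\;,\qquad\alpha_i\in\CC\;. \]
If $I=\{0\}$, then $u=0$. Otherwise $1\in I$, and likewise $u=f_1\sum_{i\in I}\beta_iz_i$ with $\beta_i\in\CC$. Comparing the two expressions, we find a derivation $v$ of degree zero with
\[ v(f_i)\equiv\alpha_if_0-\beta_if_1\pmod{f_i}\qquad\text{for all }i\in I\;. \]
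The cases $i=0$ and $i=1$ show that $v$ preserves $(f_0,f_1)$. By Lemma~\ref{lemma:field}, it is a multiple of the Euler derivation, so $\alpha_if_0-\beta_if_1\in\CC f_i$ for all $i\in I$. Any three of the $f_j$ are linearly independent, since their zero sets meet transversally and $n\ge3$. Hence $\alpha_i=0$ for $i\ne0$, and $u=\alpha_0f_0z_0=0$.
\end{proof}

This proves Proposition~\ref{prop:main}, and with it Theorem~\ref{thm:main}.

\begin{thebibliography}{BKU24b}

\bibitem[And92]{andre}
Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992).

\bibitem[BKU24a]{bku}
G.~Baldi, B.~Klingler, and E.~Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. \textbf{235} (2024).

\bibitem[BKU24b]{bku2}
G.~Baldi, B.~Klingler, and E.~Ullmo, \emph{Non-density of the exceptional components of the Noether--Lefschetz locus}, Int. Math. Res. Not. (2024).

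\bibitem[BC94]{bc}
V.~Batyrev and D.~Cox, \emph{On the Hodge structure of projective hypersurfaces in toric varieties}, Duke Math. J. \textbf{75} (1994).

\bibitem[Ben13]{benoist}
O.~Benoist, \emph{S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses}, J. Lond. Math. Soc. \textbf{87} (2013).

\bibitem[CG80]{cg}
J.~Carlson and P.~Griffiths, \emph{Infinitesimal variations of Hodge structure and the global Torelli problem}, Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers, Sijthoff \& Noordhoff, 1980.

\bibitem[CDK95]{cdk}
E.~Cattani, P.~Deligne, and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem[Del80]{deligne}
P.~Deligne, \emph{La conjecture de Weil.~II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem[Eis95]{eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

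\bibitem[Gre85]{green}
M.~Green, \emph{The period map for hypersurface sections of high degree of an arbitrary variety}, Compositio Math. \textbf{55} (1985).

\bibitem[HPT18]{hpt}
B.~Hassett, A.~Pirutka, and Yu.~Tschinkel, \emph{Stable rationality of quadric surface bundles over surfaces}, Acta Math. \textbf{220} (2018).

\bibitem[Pau21]{paulsen}
M.~Paulsen, \emph{On the rationality of quadric surface bundles}, Ann. Inst. Fourier \textbf{71} (2021), arXiv:1811.05271.

\bibitem[Sch19]{schreieder}
S.~Schreieder, \emph{On the rationality problem for quadric bundles}, Duke Math. J. \textbf{168} (2019), arXiv:1706.01356.

\end{thebibliography}
\end{document}
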